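\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\orb}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\dev}{dev}

\title{A sharp gap for homomesy in products of chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C.~Vorland proved that the cardinality statistic on order ideals of $[2]\times[b]\times[c]$ is homomesic under rowmotion, and found by computer three small products of chains for which it is not. In this paper, we determine the order of magnitude of the failure for every product of chains $P$, with any number of factors. Cardinality is homomesic when $P$ has at most two factors or is $[2]\times[b]\times[c]$, $[3]^3$, or $[2]^4$. We prove that in every other case, some orbit average differs from the global average by at least $|P|/324$. The constant is best possible and is attained only by $[3]\times[3]\times[4]$. The proof rests on a new family of rowmotion orbits indexed by plane partitions. We conclude by showing that in a product of many chains of comparable length, an entire orbit can consist of order ideals that fill almost all of the poset.
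\end{abstract}

\maketitle

\section{Introduction}

A statistic is \emph{homomesic} under an invertible map on a finite set if all orbits have the same average. J.~Propp and T.~Roby \cite{PR2015} introduced this notion and showed that the cardinality of an order ideal of $[a]\times[b]$ is homomesic under rowmotion; D.~Rush and K.~Wang \cite{RW2015} extended this to minuscule posets. C.~Vorland \cite{Vorland} proved the same for $[2]\times[b]\times[c]$, by combining a theorem of J.~Bloom, O.~Pechenik, and D.~Saracino on two-row increasing tableaux \cite{BPS2016} with a multidimensional form of the recombination of D.~Einstein and Propp \cite{EP2021}. He also computed that homomesy holds for $[3]^3$ and $[2]^4$ and fails for $[3]\times[3]\times[4]$, $[2]^3\times[3]$, and $[2]^5$. Some of the phenomenon survives in larger posets. Pechenik \cite{Pechenik2017} proved homomesies on the frame of any rectangular increasing tableau, and E.~Banaian, E.~Barnard, S.~Chepuri, and J.~Striker \cite{BBCS} gave conditions under which an individual orbit has the global average.

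The first counterexample misses very narrowly. Of the $460$ orbits for $[3]\times[3]\times[4]$, all but four have average $18$, and those four are off by $1/9$. One might therefore hope that Vorland's theorem holds approximately for all products of chains $P$, with an error that is negligible compared to $|P|$ when $P$ is large. In this paper, we show that the opposite is true: relative to the size of the poset, the first counterexample is the mildest of all.

\textbf{Our first main theorem}, Theorem \ref{thm:gap}, concerns the largest distance $\delta(P)$ between an orbit average of cardinality and the global average $|P|/2$. It says that outside the homomesic cases just listed, every product of chains satisfies
\[
\delta(P)\ge \frac{|P|}{324},
\]
with equality only for $[3]\times[3]\times[4]$. Since $\delta(P)\le |P|/2$, this determines $\delta(P)$ up to an absolute constant, uniformly in the number of chains and their lengths. The proof needs orbits in large boxes that can be followed for all time. These are supplied by our second main theorem, Theorem \ref{thm:streams}, which builds an orbit from a plane partition and a periodic set of integers. For example, in Corollary \ref{cor:periodd} each plane partition $\pi$ in a $k\times k\times k$ box gives an orbit of size three for $[2k+1]\times[2k+1]\times[5k+2]$, whose average is $|\pi|$ plus a constant. In Theorem \ref{thm:many}, we show that the upper bound $|P|/2$ is asymptotically attained for products of many chains. The only computer calculations we rely on are Vorland's five published ones.

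Several of our tools come from earlier work. We use the $K$-theoretic growth diagrams of H.~Thomas and A.~Yong \cite{TY2009}, which were applied to homomesy in \cite{BPS2016,Pechenik2017}. Their connection to rowmotion is a form of the correspondence of K.~Dilks, Pechenik, and Striker \cite{DPS2017} and Dilks, Striker, and Vorland \cite{DSV2019}. We also use the inflation of H.~Mandel and Pechenik \cite{MP2018}, whose effect on orbit averages is studied in \cite{BBCS}. Short orbits indexed by smaller objects appear, for other posets, in recent work of C.~Gibson and Striker \cite{GS2026} on orbits of size two.

In Section 2, we collect definitions and known results. In Section 3, we describe growth diagrams and two ways of enlarging them. In Section 4, we state our two main theorems and prove the second. In Section 5, we prove a refined estimate and deduce the first. In Section 6, we treat products of many chains.

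\section{Rowmotion and homomesy background}

All posets are finite. We write $[a]$ for the chain $1<\dots<a$ and $J(P)$ for the set of order ideals of $P$. A poset is \emph{graded with $r$ ranks} if each maximal chain has $r$ elements. Its rank function $\rho$ takes values in $[r]$, so $\rho(x,y)=x+y-1$ on $[a]\times[b]$.

\begin{definition}
\emph{Rowmotion} sends $I\in J(P)$ to the order ideal $\row(I)$ whose maximal elements are the minimal elements of $P\setminus I$. A \emph{trajectory} is a sequence $(I_u)_{u\in\ZZ}$ with $I_{u+1}=\row(I_u)$.
\end{definition}

\begin{definition}
Let $P=[a_1]\times\dots\times[a_n]$. The \emph{deviation} of a rowmotion orbit $\orb$ and the \emph{defect} of $P$ are
\[
\dev(\orb)=\frac{1}{\#\orb}\sum_{I\in\orb}|I|-\frac{|P|}{2},\qquad \delta(P)=\max_{\orb}|\dev(\orb)|.
\]
We also set $\sigma(P)=3+\sum_i(a_i-1)$, so that $\sigma([a]\times[b]\times[c])=a+b+c$.
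\end{definition}

Taking complements and reversing every chain conjugates $\row$ to $\row^{-1}$. Hence the deviations are symmetric about $0$, and cardinality is homomesic exactly when $\delta(P)=0$. We will use the following values.

\begin{theorem}[{\cite[Theorem 23]{PR2015}, \cite[Theorem 4.1]{Vorland}}]\label{thm:known}
For all $a,b,c\ge1$, we have $\delta([a]\times[b])=0$ and $\delta([2]\times[b]\times[c])=0$.
\end{theorem}

\begin{proposition}[{\cite[Propositions 4.18 and 4.19 and their proofs]{Vorland}}]\label{prop:computed}
We have $\delta([3]^3)=\delta([2]^4)=0$, while
\[
\delta([3]\times[3]\times[4])=\tfrac19,\qquad \delta([2]^3\times[3])=\tfrac27,\qquad \delta([2]^5)=5 .
\]
\end{proposition}

\begin{remark}
Recombination \cite[Theorem 4.5]{Vorland} matches the orbits of rowmotion with those of each promotion $\mathrm{Pro}_v$, $v\in\{\pm1\}^n$, by shifting layers in time. It therefore preserves orbit averages of cardinality, and our results on $\delta(P)$ hold for every $\mathrm{Pro}_v$.
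\end{remark}

Two elementary facts will take us from three chains to any number.

\begin{lemma}\label{lem:pullback}
Let $X,Y,Z$ be graded with $a,b,c$ ranks, and let $\psi:X\times Y\times Z\to[a]\times[b]\times[c]$ record the three ranks. Then $\row(\psi^{-1}(I))=\psi^{-1}(\row(I))$ for every $I\in J([a]\times[b]\times[c])$.
\end{lemma}
\begin{proof}
The map $\psi$ sends the upper covers of an element onto the upper covers of its image, and likewise for lower covers. So $\psi^{-1}$ commutes with taking the maximal elements of an order ideal and the minimal elements of its complement.
\end{proof}

Call a finite sequence \emph{balanced} if it is nonnegative, symmetric, and unimodal. A convolution of balanced sequences is balanced \cite[Proposition 1]{Stanley1989}; in particular, the rank sizes of a product of chains are balanced. Two balanced sequences indexed by $[c]$ are similarly ordered, so Chebyshev's sum inequality gives
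\begin{equation}\label{eq:cheb}
\sum_{z=1}^c w_zB_z\ \ge\ \frac1c\Big(\sum_{z=1}^c w_z\Big)\Big(\sum_{z=1}^c B_z\Big)\qquad\text{for balanced $w$ and $B$.}
\end{equation}

\section{Growth diagrams, inflation, and noncrossing sums}

In this section, $Q$ is graded with $r$ ranks, $c\ge1$, and $q=r+c$. For $\mu,\nu\subseteq Q$, write $\mu\prec\nu$ if $\mu\subseteq\nu$ and every lower cover of an element of $\nu$ lies in $\mu$. For order ideals $\mu\subseteq\nu$, an element of $\nu\setminus\mu$ is \emph{isolated} if all of its lower covers lie in $\mu$ and none of its upper covers lies in $\nu$.

\begin{definition}
A \emph{growth diagram of width $q$} on $Q$ is a family of subsets $\lambda(t,s)\subseteq Q$, indexed by integers $t\le s\le t+q$, with the following properties.
\begin{itemize}
\item[(G1)] $\lambda(t,t)=\emptyset$ and $\lambda(t,t+q)=Q$.
\item[(G2)] $\lambda(t+1,s)\prec\lambda(t,s)$ and $\lambda(t,s-1)\prec\lambda(t,s)$ for $t<s\le t+q$.
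\item[(G3)] For $t<s<t+q$, each isolated element of $\lambda(t,s+1)\setminus\lambda(t+1,s)$ lies in exactly one of $\lambda(t,s)$ and $\lambda(t+1,s+1)$.
\end{itemize}
\end{definition}

Conditions (G1) and (G2) make each $\lambda(t,s)$ an order ideal. Applying them along a maximal chain through $p\in Q$ gives
\begin{equation}\label{eq:forced}
p\notin\lambda(t,s)\ \text{ if }\rho(p)>s-t,\qquad p\in\lambda(t,s)\ \text{ if }\rho(p)\le s-t-c.
\end{equation}
They also imply that an isolated element $p$ as in (G3) satisfies
\begin{equation}\label{eq:free}
s-t-c<\rho(p)\le s-t.
\end{equation}
Indeed, by \eqref{eq:forced}, an element of larger rank has a lower cover outside $\lambda(t+1,s)$, and an element of smaller rank has an upper cover in $\lambda(t,s+1)$. We call
\[
z=c+\rho(p)-(s-t)
\]
the \emph{height} of $p$ at $(t,s)$. Thus \eqref{eq:free} says that $z\in[c]$.

For fixed $t$, the order ideals $\lambda(t,s)$ encode an increasing labeling of $Q$, and increasing $t$ applies $K$-promotion. The next proposition combines the correspondence of \cite{DPS2017,DSV2019} with recombination. We include a proof because we need the explicit formula.

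\begin{proposition}\label{prop:dictionary}
The rule
\begin{equation}\label{eq:dictionary}
(p,z)\in I_u\iff p\in\lambda(u-\rho(p),\,u+c-z)
\end{equation}
is a bijection between growth diagrams of width $q$ on $Q$ and trajectories in $J(Q\times[c])$.
\end{proposition}
\begin{proof}
The rule is a bijection between families of subsets satisfying \eqref{eq:forced}, which implies (G1), and sequences of subsets of $Q\times[c]$. It turns (G2) into the statement that every lower cover of an element of $I_u\cup I_{u+1}$ lies in $I_u$; the instances of (G2) involving a height outside $[c]$ hold by \eqref{eq:forced}. This statement makes each $I_u$ an order ideal, and it is true of every trajectory. So we may assume it.

Fix $p,z,u$, let $(t,s)=(u-\rho(p),u+c-z)$, and put $\mu=\lambda(t+1,s)$ and $\nu=\lambda(t,s+1)$. Then $(p,z)$ is minimal outside $I_u$ exactly when $p\notin\lambda(t,s)$, $p\in\nu$, and all lower covers of $p$ lie in $\mu$. By (G2), this says that $p$ is isolated in $\nu\setminus\mu$ and $p\notin\lambda(t,s)$. Similarly, $(p,z)$ is maximal in $I_{u+1}$ exactly when $p\in\lambda(t+1,s+1)$, $p\notin\mu$, and no upper cover of $p$ lies in $\nu$. This says that $p$ is isolated and $p\in\lambda(t+1,s+1)$. In view of \eqref{eq:free}, (G3) is equivalent to $I_{u+1}=\row(I_u)$ for all $u$.
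\end{proof}

Suppose $Q$ is a product of chains and $M$ is a multiple of the size of the orbit $\orb$ of $\lambda$. For each $t$, the second part of \eqref{eq:forced} contributes $\sum_p(r+1-\rho(p))=(r+1)|Q|/2$ to $\sum_s|\lambda(t,s)|$. Hence
\begin{equation}\label{eq:dev}
\dev(\orb)=\frac1M\sum_{t=1}^{M}\ \sum_{s=t}^{t+q}\Big(|\lambda(t,s)|-\frac{|Q|}2\Big).
\end{equation}

Our first way of enlarging a diagram is inflation \cite{MP2018}, which inserts an unused label. We average over the position of that label.

\begin{lemma}\label{lem:inflate}
Let $Q$ be a product of chains and $\orb$ an orbit in $J(Q\times[c])$. There is an orbit $\orb'$ in $J(Q\times[c+1])$ such that
\begin{itemize}
\item[(a)] $|\dev(\orb')|\ge\frac{q+2}{q+1}|\dev(\orb)|$;
\item[(b)] if $\#\orb$ divides $q$, then $\#\orb'$ divides $q+1$;
\item[(c)] an element that lies in every order ideal of $\orb$ lies in every order ideal of $\orb'$.
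\end{itemize}
\end{lemma}
\begin{proof}
Let $\lambda$ be a diagram of $\orb$. For $j\in\ZZ/q\ZZ$, let $\phi:\ZZ\to\ZZ$ be nondecreasing and take each value congruent to $j$ twice and every other value once. Then $\phi(t+q+1)=\phi(t)+q$, and $\lambda'(t,s)=\lambda(\phi(t),\phi(s))$ satisfies (G1) and (G2) with width $q+1$. If $\phi(t)=\phi(t+1)$ or $\phi(s)=\phi(s+1)$, then $\lambda'(t,s)$ and $\lambda'(t+1,s+1)$ equal $\lambda'(t+1,s)$ and $\lambda'(t,s+1)$ in some order, so (G3) holds. Otherwise (G3) is inherited from $\lambda$. Let $\orb_j$ be the resulting orbit. It satisfies (b), and it satisfies (c) because $\phi(s)-\phi(t)\ge s-t-1$.

Let $mq$ be a multiple of $\#\orb$, and apply \eqref{eq:dev} to $\lambda'$ with $M=m(q+1)$. The terms with $\phi(s)=\phi(t)$ cancel the equally numerous terms with $\phi(s)=\phi(t)+q$. Every other term of the sum for $\lambda$ occurs twice for two values of $j$, and once for the remaining values. So the mean of $\dev(\orb_j)$ over $j$ is
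\[
\frac{mq}{m(q+1)}\Big(1+\frac2q\Big)\dev(\orb)=\frac{q+2}{q+1}\dev(\orb),
\]
and some $\orb_j$ satisfies (a).
\end{proof}

Since $\sigma(Q\times[c])=q+1$ and $c=1$ is allowed, we obtain the following.

\begin{corollary}\label{cor:monotone}
The ratio $\delta(P)/\sigma(P)$, and hence $\delta(P)$, does not decrease when a factor of $P$ is lengthened or a new factor is added.
\end{corollary}

Together with Proposition \ref{prop:computed}, this already decides when $\delta(P)=0$. However, it gives only a lower bound of order $a+b+c$ for a box, whereas we want one of order $abc$.

Our second operation is modeled on disjoint unions of noncrossing diagrams in a disk, which describe promotion in \cite{PPR2009,Pechenik2014}. We identify an order ideal $\mu$ of $[a]\times[b]$ with its vector of row lengths $\mu_x=\#\{y:(x,y)\in\mu\}$, and we call the elements of $[a]\times[b]$ \emph{boxes}.

\begin{lemma}\label{lem:sum}
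For $j\in[N]$, let $\lambda^j$ be a growth diagram of width $q_j$ on $[a]\times[b]$, and let $q=\sum_jq_j$. Color the steps $[u,u+1]$, $u\in\ZZ$, with period $q$, so that $q_j$ steps in each period have color $j$ and the colors form a noncrossing partition of the steps modulo $q$. Let $\phi_j:\ZZ\to\ZZ$ increase by one across steps of color $j$ and be constant across the other steps. Then
\[
\lambda(t,s)=\sum_{j=1}^N\lambda^j(\phi_j(t),\phi_j(s))
\]
is a growth diagram of width $q$ on $[a]\times[Nb]$.
\end{lemma}
\begin{proof}
Condition (G1) is clear. The relation $\mu\prec\nu$ says that $\mu_x\le\nu_x\le\mu_x+1$ and $\nu_{x+1}\le\mu_x$ for all $x$, so it is preserved by adding the same partition to both sides. A single step changes only one summand, which gives (G2).

For (G3), first suppose $[t,t+1]$ and $[s,s+1]$ have the same color $j$. Since the coloring is noncrossing, each other summand is empty at all four positions or full at all four. The condition is then a translate of the one for $\lambda^j$. If the colors differ, then
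\[
\lambda(t,s)+\lambda(t+1,s+1)=\lambda(t+1,s)+\lambda(t,s+1).
\]
An isolated box is the only box of $\lambda(t,s+1)\setminus\lambda(t+1,s)$ in its row, so it lies in exactly one of the two order ideals on the left.
\end{proof}

\section{The gap theorem and orbits indexed by plane partitions}

We now state our first main result.

\begin{theorem}\label{thm:gap}
Let $P=[a_1]\times\dots\times[a_n]$ with $2\le a_1\le\dots\le a_n$. If $n\le2$, or $n=3$ and $a_1=2$, or $P$ is $[3]^3$ or $[2]^4$, then $\delta(P)=0$. In every other case,
\[
\delta(P)\ge\frac{|P|}{324},
\]
with equality if and only if $P=[3]\times[3]\times[4]$.
\end{theorem}

The proof is given in Section 5. In this section, we construct the orbits it uses. For an integer $k\ge1$, we write from now on
\[
g=2k+1,\qquad h=3k+1.
\]
The idea is to divide the square $[g]\times[g]$ into $k+1$ \emph{streams} running from its left side to its right side. Away from two corners of the square, labels will travel along each stream independently of the others. The borders between streams can then be moved freely, and their positions are recorded by a plane partition.

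\begin{definition}\label{def:eta}
Let $\pi\in J([k]^3)$, and let $\widehat\pi$ be the order ideal of $\ZZ^3$ consisting of $\pi$ and all points with a nonpositive coordinate. We say that $(i,l,m)$ \emph{lies over} the box $(k+1+i-l,\,k+1+m-i)$. The \emph{stream} of a box $p=(x,y)\in[g]\times[g]$ is
\[
\eta(p)=\begin{cases}
x-1&\text{if }\rho(p)\le k+1,\\
\max\{i:\text{some }(i,l,m)\in\widehat\pi\text{ lies over }p\}&\text{if }k+1\le\rho(p)\le h,\\
x-k-1&\text{if }\rho(p)\ge h.
\end{cases}
\]
\end{definition}

In the middle range of ranks, we have
\begin{equation}\label{eq:etabounds}
\max(0,\,x-k-1,\,k+1-y)\le\eta(x,y)\le\min(k,\,x-1,\,g-y),
\end{equation}
and the two bounds are the values for $\pi=\emptyset$ and $\pi=[k]^3$. Both bounds equal $x-1$ in rank $k+1$ and $x-k-1$ in rank $h$, so the definition is consistent.

\begin{lemma}\label{lem:eta}
The streams of two boxes in a covering relation differ by at most one. For each box $p$, we have $0\le\eta(p)\le k$ and $1\le\rho(p)-\eta(p)\le h$. Moreover, $p$ has a lower cover in its own stream unless $\rho(p)-\eta(p)=1$, and an upper cover in its own stream unless $\rho(p)-\eta(p)=h$.
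\end{lemma}
\begin{proof}
The inequalities follow from $\max(0,x-k-1)\le\eta(x,y)\le\min(k,x-1)$, which holds in all three ranges. Every covering relation lies within one range. In the two outer ranges the streams are rows, and the claims are immediate.

Consider the middle range. Let $\eta(x,y)=i$, and let $(i,l,m)$ lie over $(x,y)$. Since $\widehat\pi$ contains $(i,l,m)$ but not $(i+1,l+1,m+1)$, we have $\eta(x+1,y)\in\{i,i+1\}$ and $\eta(x,y+1)\in\{i-1,i\}$. By \eqref{eq:etabounds}, $\eta$ is $0$ along the first row and last column and is $k$ along the first column and last row, which provides the required covers on the border. For an interior box, if $\eta(x+1,y)=i+1$, then $(i+1,l,m+1)\in\widehat\pi$, so $(i,l,m+1)\in\widehat\pi$ and $\eta(x,y+1)=i$. If $\eta(x,y-1)=i+1$, then $(i+1,l+1,m)\in\widehat\pi$, so $(i,l+1,m)\in\widehat\pi$ and $\eta(x-1,y)=i$.
\end{proof}

\begin{definition}\label{def:diagram}
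Let $c\ge g$ and $q=c+4k+1$, so that $q=2h+(c-g)$. A set $U\subset\ZZ$ is \emph{sparse of period $q$} if $U+q=U$, each period contains $h$ elements of $U$, and no two elements of $U$ are consecutive. Its \emph{gaps} are the maximal intervals of $\ZZ\setminus U$. Choose $F:\ZZ\to\ZZ$ such that $F(u)-F(u-1)$ is $1$ for $u\in U$ and $0$ otherwise, and set
\[
\theta_i(t,s)=i+F(s-i)-F(t+i-k).
\]
Define $\lambda_{\pi,U}(t,s)\subseteq[g]\times[g]$ by \eqref{eq:forced} and, for boxes satisfying \eqref{eq:free}, by
\[
p\in\lambda_{\pi,U}(t,s)\iff\rho(p)\le\theta_{\eta(p)}(t,s).
\]
\end{definition}

Our second main result is that this formula always describes a rowmotion orbit.

\begin{theorem}\label{thm:streams}
For every $\pi\in J([k]^3)$ and every sparse set $U$ of period $q$, the family $\lambda_{\pi,U}$ is a growth diagram of width $q$. It gives an orbit in $J([g]\times[g]\times[c])$ whose size divides every period of $U$.
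\end{theorem}
\begin{proof}
Write $\lambda=\lambda_{\pi,U}$. Periodicity and (G1) are clear. Note that $p\in\lambda(t,s)$ exactly when $\rho(p)$ is at most the median of $s-t-c$, $\theta_{\eta(p)}(t,s)$, and $s-t$. Each $\theta_i$ is nondecreasing in $s$ and nonincreasing in $t$. Since $F(u+2)\le F(u)+1$ for all $u$, we also have
\[
\theta_{i'}(t,s+1)\le\theta_i(t,s)+1\quad\text{and}\quad\theta_{i'}(t-1,s)\le\theta_i(t,s)+1\qquad\text{for }|i'-i|\le1.
\]
The medians inherit these properties, and (G2) follows from Lemma \ref{lem:eta}.

For (G3), let $\mu=\lambda(t+1,s)$ and $\nu=\lambda(t,s+1)$, and let $p=(x,y)$ be isolated in $\nu\setminus\mu$. Then \eqref{eq:free} holds. Put
\[
\rho=\rho(p),\quad i=\eta(p),\quad t'=t+1+i-k,\quad s'=s+1-i,\quad \theta=\theta_i(t+1,s)=i+F(s'-1)-F(t').
\]
Thus $s'-t'=s-t+k-2i$. If $\epsilon,\epsilon'\in\{0,1\}$ indicate whether $t'$ and $s'$ belong to $U$, then
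\[
\theta_i(t,s)=\theta+\epsilon,\qquad\theta_i(t+1,s+1)=\theta+\epsilon',\qquad\theta_i(t,s+1)=\theta+\epsilon+\epsilon'.
\]
We must rule out that $p$ lies in both or neither of $\lambda(t,s)$ and $\lambda(t+1,s+1)$. There are four cases.

\textbf{Case 1: $p$ lies in both, and $\rho>\theta$.} Then $\epsilon=\epsilon'=1$ and $\rho=\theta+1$. An upper cover of $p$ in stream $i$ would lie in $\nu$, so $\rho-i=h$ by Lemma \ref{lem:eta}. Hence $F(s')-F(t'-1)=h+1$, which forces $s'-t'\ge q$. This gives $s-t\ge c+h+2i\ge c+\rho$, contrary to \eqref{eq:free}.

\textbf{Case 2: $p$ lies in both, and $\rho\le\theta$.} Since $p\notin\mu$, we have $\rho=s-t$. At least $\rho-i\ge1$ elements of $U$ lie strictly between $t'$ and $s'$, so $\rho+k-2i=s'-t'\ge2(\rho-i)$. Thus $\rho\le k$, and $(x+1,y)$ is in stream $i+1$. As $\theta_{i+1}(t,s+1)=\theta+1\ge\rho+1$, this upper cover lies in $\nu$, a contradiction.

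\textbf{Case 3: $p$ lies in neither, and $\rho\le\theta+\epsilon+\epsilon'$.} Then $\epsilon=\epsilon'=1$ and $\rho=\theta+2$. A lower cover of $p$ in stream $i$ would lie outside $\mu$, so $\rho=i+1$ by Lemma \ref{lem:eta}. Hence $F(s'-1)-F(t')=-1$, which forces $s'\le t'$. This gives $s-t\le2i-k<\rho$, contrary to \eqref{eq:free}.

\textbf{Case 4: $p$ lies in neither, and $\rho>\theta+\epsilon+\epsilon'$.} Since $p\in\nu$, we have $\rho=s-t+1-c$. Now
\[
F(t'+q-1)-F(s')=h-(\theta+\epsilon+\epsilon'-i)\ge h+1-\rho+i\ge1,
\]
so $h+1-\rho+2i=t'+q-s'\ge2(h+1-\rho+i)$. Thus $\rho\ge h+1$, and $(x-1,y)$ is in stream $i-1$. As $\theta_{i-1}(t+1,s)=\theta+\epsilon+\epsilon'-1<\rho-1$, this lower cover lies outside $\mu$, a contradiction.
\end{proof}

Next we determine how the orbit depends on $\pi$. Adding a cube $(i,l,m)$ to $\pi$ moves the box $p$ under it from stream $i-1$ to stream $i$ and affects no other box. Call $(t,s)$ a \emph{gain} if this adds $p$ to $\lambda_{\pi,U}(t,s)$, and a \emph{loss} if it removes $p$.

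\begin{lemma}\label{lem:cube}
In this situation, put $v=g+m-l-i$, $t^*=t+i-k$, and $s^*=s+1-i$. Then $(t,s)$ is a gain exactly when $F(s^*)-F(t^*)=v$ and $t^*,s^*\notin U$. It is a loss exactly when $F(s^*)-F(t^*)=v$ and $t^*,s^*\in U$. In either case, the height of $p$ at $(t,s)$ is
\begin{equation}\label{eq:height}
c-k+l-m-\xi,\qquad\text{where}\quad\xi=s^*-t^*-2v\quad\text{satisfies}\quad 0\le\xi\le c-g.
\end{equation}
\end{lemma}
\begin{proof}
We have $\rho(p)=g+m-l$, so $v=\rho(p)-i$ and $0<v<h$. Since
\[
\theta_i(t,s)=i+F(s^*-1)-F(t^*),\qquad\theta_{i-1}(t,s)=i-1+F(s^*)-F(t^*-1),
\]
the listed pairs are those where the inequality $\rho(p)\le\theta_{\eta(p)}(t,s)$ becomes true or false, respectively. At such a pair, sparseness gives $s^*-t^*\ge2v$ and $t^*+q-s^*\ge2(h-v)$, so $0\le\xi\le q-2h=c-g$. Substituting $s-t=\xi+2\rho(p)-k-1$ gives the height. It lies in $[c]$, so \eqref{eq:forced} does not apply to $p$ at these pairs.
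\end{proof}

In other words, the gains form a sequence of rectangles in the $(t,s)$-plane: $t^*$ runs through a gap, and $s^*$ runs through the $v$th gap after it. There is one loss $(t,s)$ between each rectangle and the next. The point $(t-1,s-1)$ is the \emph{last corner} of the former, where both coordinates are largest, and $(t+1,s+1)$ is the \emph{first corner} of the latter.

\begin{corollary}\label{cor:periodd}
Let $d\ge2$ and $c=dh-4k-1$. There are orbits $\orb_\pi$ in $J([g]\times[g]\times[c])$, for $\pi\in J([k]^3)$, such that $\#\orb_\pi$ divides $d$ and
\[
\dev(\orb_\pi)=\dev(\orb_\emptyset)+(d-2)|\pi|.
\]
\end{corollary}
\begin{proof}
Take $U=d\ZZ$. Each cube produces $(d-1)^2$ gains and one loss for every $d$ values of $t$.
\end{proof}

\begin{example}
Let $k=1$ and $U=3\ZZ$, so $c=7$. Label each box by the least $s-t$ for which it lies in $\lambda_{\emptyset,U}(t,s)$. For $t=0,1,2$, we obtain the $K$-promotion orbit
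\[
\begin{matrix}1&3&6\\4&\mathbf6&9\\7&10&12\end{matrix}
\qquad\longrightarrow\qquad
\begin{matrix}2&5&8\\3&\mathbf8&11\\6&9&12\end{matrix}
\qquad\longrightarrow\qquad
\begin{matrix}1&4&7\\2&\mathbf7&10\\5&8&11\end{matrix}
\]
Adding the one available cube moves the central box to the other stream. Its labels become $7,6,5$, and nothing else changes. The average central label falls by one, so the average cardinality rises by one.
\end{example}

\section{A refined estimate and the proof of the gap theorem}

Corollary \ref{cor:periodd} with $d=3$ gives a defect proportional to the volume for boxes of one shape. To reach every shape, we chain several diagrams together using Lemma \ref{lem:sum}. To reach more than three factors, we also keep track of the heights at which two orbits differ.

\begin{proposition}\label{prop:pair}
Let $k,N\ge1$, $e=c-g\ge0$, $q=g+Ng+c-1$, and $W=\lceil3k^2/4\rceil$. Define $S$ in either of the following ways.
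\begin{itemize}
\item[(a)] $N=1$ and $S=k^3e$.
\item[(b)] $S=W\sum_{j=1}^N(\alpha_j\beta_j-1)$, where the $\alpha_j$ and $\beta_j$ are positive integers with $\alpha_j+\beta_j=e+2$ and $\alpha_{j+1}=\alpha_j+6k-1$.
\end{itemize}
Then there are two trajectories $(I_u)$ and $(I'_u)$ of period $q$ in $J([g]\times[Ng]\times[c])$, and a balanced sequence $(B_z)_{z\in[c]}$ with sum $2S$, such that for each $z$,
\begin{equation}\label{eq:layers}
\sum_{u=1}^q\big(\#\{p:(p,z)\in I'_u\}-\#\{p:(p,z)\in I_u\}\big)\ge B_z.
\end{equation}
If $k=1$, the trajectories differ only at elements $(x,y,z)$ with $x=2$. If $k=N=1$, they differ only at elements with $x=y=2$.
\end{proposition}

\begin{proof}
We start with empty plane partitions and add one cube at a time until they are all equal to $[k]^3$. The two trajectories are the initial and final ones. By \eqref{eq:dictionary}, the left side of \eqref{eq:layers} is the total number of gains minus losses at height $z$ in one period. The last two assertions will be clear from the construction, since for $k=1$ the only cube lies over $(2,2)$.

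We will use the following sequence. Count the points $(t,s)$ of an $\alpha\times\beta$ rectangle according to $t-s$, and subtract $1/2$ for the first corner and $1/2$ for the last corner. Call the result $H_{\alpha,\beta}$. Before the subtraction, the counts rise in steps of one to a plateau and then fall, and the two corners sit at the two ends of the plateau. So $H_{\alpha,\beta}$ is balanced, with length $\alpha+\beta-1$ and sum $\alpha\beta-1$.

\textbf{Part (a).} Let $U$ have one gap of size $e+1$ in each period, and let its other gaps have size one. A loss has the same height as the two corners next to it, so we charge half of it to each of them. A $1\times1$ rectangle then contributes nothing. For each cube $(i,l,m)$, two rectangles in each period involve the long gap. By \eqref{eq:height}, each contributes $H_{e+1,1}$ centered at height $(c+1)/2+l-m$. The distribution of $l-m$ over $[k]^3$ is balanced and centered at $0$. Hence the total is balanced on $[c]$, with sum $2k^3e$.

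\textbf{Part (b): the construction.} For $j\in[N]$, choose a sparse set $U_j$ with two distinguished gaps $L_j$ and $R_j$ in each period. They are separated by $\lfloor h/2\rfloor$ elements of $U_j$ on one side and by $\lceil h/2\rceil$ on the other, and all other gaps have size one. Take $|L_1|=\alpha_1$ and $|R_N|=\beta_N$, and give the remaining distinguished gaps size $k$. Then $U_j$ has period $q_j=6k+|L_j|+|R_j|$, and
\begin{equation}\label{eq:alphabeta}
\sum_jq_j=q,\qquad |L_j|+\sum_{j'<j}(q_{j'}-g)=\alpha_j,\qquad |R_j|+\sum_{j'>j}(q_{j'}-g)=\beta_j.
\end{equation}

Regard $\ZZ/q_j\ZZ$ as a directed cycle. For $j<N$, glue the vertex $\max R_j$ of cycle $j$ to the vertex $\max L_{j+1}$ of cycle $j+1$. Walk around the resulting chain of cycles, changing cycles on every arrival at a glued vertex. This walk has period $q$. Color each step by its cycle, and let $\phi_j(t)$ be the current position on cycle $j$, lifted to $\ZZ$. In cyclic order, the runs of colors are $1,2,\dots,N,\dots,2$, so the coloring is noncrossing. The function $\phi_j$ pauses only at glued vertices: at $\max L_j$ while all the cycles $j'<j$ are traversed, and at $\max R_j$ while all the cycles $j'>j$ are traversed. For any $\pi_1,\dots,\pi_N\in J([k]^3)$, Lemma \ref{lem:sum} combines the diagrams $\lambda_{\pi_j,U_j}$ into a growth diagram of period $q$ on $[g]\times[Ng]$.

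\textbf{Part (b): adding one cube.} Add to $\pi_j$ a cube $(i,l,m)$ lying over $p=(x,y)$. The combined diagram changes at $(t,s)$ exactly when $(\phi_j(t),\phi_j(s))$ is a gain or loss for the $j$th summand. The box that changes is $(x,y+\omega(t,s))$, where $\omega(t,s)$ is the total length of row $x$ in the other summands. Its height is
\[
z(t,s)=c+\rho(p)+\omega(t,s)-(s-t).
\]
Since $1\le i\le k$, both shifts $t\mapsto t^*$ and $s\mapsto s^*$ of Lemma \ref{lem:cube} send a glued vertex into the gap of size $k$ of which it is the maximum. Consequently, at a loss, neither $\phi_j(t)$ nor $\phi_j(s)$ is glued. All steps adjacent to $t$ and $s$ then have color $j$, so
\[
z(t-1,s-1)=z(t,s)=z(t+1,s+1).
\]
The gains still form rectangles, and as before we charge each loss equally to the two corners next to it. Every rectangle then contributes a nonnegative amount at each height.

We keep only the rectangles that come from a pair of distinguished gaps. Suppose the first gap is $L_j$ and the second is $R_j$; the other order is symmetric. The range of $t$ then consists of $|L_j|-1$ steps of color $j$ and one traversal of all cycles $j'<j$. The range of $s$ consists of $|R_j|-1$ steps of color $j$ and one traversal of all cycles $j'>j$. So on this rectangle, the summands with $j'<j$ depend only on $t$ and pass from full to empty, while those with $j'>j$ depend only on $s$ and pass from empty to full. A row length changes by at most one in each step. Therefore
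\[
z(t,s)=A(t)-A'(s),
\]
where $A$ and $A'$ increase by $0$ or $1$ in each step. By \eqref{eq:alphabeta}, they take $\alpha_j$ and $\beta_j$ values, respectively. Hence the contribution of the rectangle is at least a translate of $H_{\alpha_j,\beta_j}$, which has length $e+1$.

To locate this translate, take the largest $t$ and the smallest $s$. No glued vertex lies strictly between $\phi_j(t)$ and $\phi_j(s)$, since its gap would lie strictly between $L_j$ and $R_j$. So all steps from $t$ to $s$ have color $j$, and $\omega(t,s)=0$. Also $\xi=0$, because the intervening gaps have size one. Thus $s-t=2\rho(p)-k-1$, and the largest height is $c-k+l-m$. The translate is therefore centered at $(c+1)/2+l-m$.

\textbf{Part (b): summing over cubes.} In each period, one order of the two distinguished gaps gives a rectangle when $v=\lfloor h/2\rfloor$, and the other does when $v=\lceil h/2\rceil$. We have
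\[
v-\tfrac h2=m-l+\tfrac{k+1}2-i.
\]
So as $i$ runs through $[k]$, a fixed pair $(l,m)$ yields two such rectangles if $|l-m|<k/2$, one if $|l-m|=k/2$, and none otherwise. The resulting distribution of $l-m$ is balanced and centered at $0$. Its sum is $(3k^2+1)/2$ for odd $k$ and $3k^2/2$ for even $k$, that is, $2W$. Convolving it with $H_{\alpha_j,\beta_j}$ and summing over $j$ gives the required sequence $B$.
\end{proof}

\begin{corollary}\label{cor:weighted}
Let $P=X\times Y\times Z$, where each of $X$ and $Y$ is a chain or $[2]^2$, and $Z$ is a product of chains. Suppose $X,Y,Z$ have $a,b,c$ ranks. If $k,N,q,S$ are as in Proposition \ref{prop:pair}, with $g\le a$ and $Ng\le b$, then
\[
\frac{\delta(P)}{|P|}\ge\frac{S}{q(q+1)}\cdot\frac{a+b+c}{abc}.
\]
\end{corollary}
\begin{proof}
Form $P'$ by shortening $X$ to $[g]$ if it is a chain, and $Y$ to $[Ng]$ if it is a chain. Note that $X=[2]^2$ forces $k=1$, and $Y=[2]^2$ forces $k=N=1$. Pull the two trajectories back to $P'$ by Lemma \ref{lem:pullback}. In the difference of their cardinalities, height $z$ is weighted by the size of rank $z$ of $Z$. A factor $X$ or $Y$ equal to $[2]^2$ contributes the size of its middle rank, which is $2>4/3$. By \eqref{eq:cheb} and \eqref{eq:layers}, the two orbit averages differ by at least
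\[
\frac{|X|}a\cdot\frac{|Y|}b\cdot\frac{|Z|}c\cdot\frac{2S}q,
\]
and $\delta(P')$ is at least half of this. Now apply Corollary \ref{cor:monotone}, with $\sigma(P')=q+1$ and $\sigma(P)=a+b+c$.
\end{proof}

It remains to choose the parameters.

\begin{lemma}\label{lem:numbers}
Let $3\le a\le b\le c$ and $c\ge5$. There is a choice in Proposition \ref{prop:pair} with $g\le a$, $Ng\le b$, and
\begin{equation}\label{eq:goal}
\frac{324\,S}{q(q+1)}>E,\qquad\text{where}\quad E=\frac{abc}{a+b+c}.
\end{equation}
\end{lemma}
\begin{proof}
Let $k=\min(\lfloor(a-1)/2\rfloor,\lfloor(c+1)/4\rfloor)$. Then $g\le a$ and $c\ge4k-1$, and if $c>2g$ then $a\le g+1$. Note that $E$ increases with $a$ and with $b$.

Choice (b) is available whenever $(N-1)(6k-1)\le e$, and we center the progression $(\alpha_j)$ within $1/2$ of $(e+2)/2$. For $e\ge1$, this gives
\begin{equation}\label{eq:S}
S\ge\frac{WN}4\Big((e+2)^2-5-\frac{(6k-1)^2(N^2-1)}3\Big)\ge\frac{WN}4\big((c-g)^2-3g^2(N^2-1)\big).
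\end{equation}
We also have $W\ge g(g+1)/12$ for all $k$, and $W\ge g(g+1)/10$ for $k\ge2$.

\textbf{Case $k=1$ and $c\le26$.} Use (b) with $N=1$, so $S=\lfloor(c-1)^2/4\rfloor-1$ and $q=c+5$. For $c=5$ and $c=6$, the left side of \eqref{eq:goal} is $972/110$ and $1620/132$, which exceed $c^2/3\ge E$. For $c\ge7$, we have $a\le4$ and $E\le2c^2/(c+2)$. It suffices that $81(c^2-2c-4)(c+2)>2c^2(c+5)(c+6)$, or equivalently,
\[
2c+60c^{-1}+648c^{-2}+648c^{-3}<59.
\]
The left side is convex, and it is less than $38$ at $c=7$ and less than $56$ at $c=26$.

\textbf{Case $k\ge2$ and $c\le2g$.} Use (a). Since $E\le c^2/3$, it suffices that
\[
972k^3(c-g)>c^2(c+4k+1)(c+4k+2).
\]
By convexity in $c$, we need only check $c=4k-1$ and $c=4k+2$. There the inequality becomes $115k^3>195k^2+1$ and $243k^3>4(2k+1)^2(8k+3)$. These read $920>781$ and $1944>1900$ at $k=2$, and dividing by $k^3$ shows that they persist for larger $k$.

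\textbf{Case $k\ge2$ and $2g<c\le9g$.} Take $N=1$ and put $\gamma=c/g$. Then $q+1=g(\gamma+2)$ and $E<g(g+1)\gamma^2/(2\gamma+1)$. For $\gamma\le3$, use (a). As $324k^3>17g^2(g+1)$ for $k\ge2$, it suffices that $17(\gamma-1)(2\gamma+1)\ge\gamma^2(\gamma+2)^2$, or equivalently,
\[
\gamma^2+4\gamma+17\gamma^{-1}+17\gamma^{-2}\le30.
\]
This holds at $\gamma=2$ and $\gamma=3$, and the left side is convex. For $\gamma\ge3$, use (b). By \eqref{eq:S}, it suffices that $81(\gamma-1)^2(2\gamma+1)\ge10\gamma^2(\gamma+2)^2$, or equivalently,
\[
-10\gamma^2+122\gamma-283+81\gamma^{-2}\ge0.
\]
The left side is concave on $[3,9]$, with values $2$ and $6$ at the endpoints.

\textbf{Case $c\ge9g$.} Use (b) with $N=\lfloor\min(b,c/3)/g\rfloor$. This is allowed because $(N-1)(6k-1)\le3g(N-1)\le e$. Put $\varepsilon=g/c\le1/9$ and $\zeta=Ng/c\le1/3$, so that $q+1=c(1+\varepsilon+\zeta)$. We have $(1-\varepsilon)^2+3\varepsilon^2\ge67/81$ and $W\ge ag/12$, so \eqref{eq:S} gives
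\begin{equation}\label{eq:lastcase}
\frac{324\,S}{q(q+1)}>\frac{27}4\,aNg\cdot\frac{67/81-3\zeta^2}{(1+\varepsilon+\zeta)^2}.
\end{equation}
If $b<c/3$, then $Ng>b/2$ and $E\le ab/(1+\varepsilon+\zeta)$. The right side of \eqref{eq:lastcase} is then at least $\frac{27}8\cdot\frac{40}{81}\cdot\frac9{13}E=\frac{15}{13}E$. If $b\ge c/3$, then $\zeta\ge2/9$ and $E<ac/2$, so it suffices that
\[
\tfrac{27}2\,\zeta\big(\tfrac{67}{81}-3\zeta^2\big)\ge\big(\tfrac{10}9+\zeta\big)^2 .
\]
The left side is concave and the right side is convex. Multiplied by $81$, the inequality reads $165\ge144$ at $\zeta=2/9$ and $180\ge169$ at $\zeta=1/3$.
\end{proof}

We can now prove our first main theorem.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The cases with $\delta(P)=0$ are given by Theorem \ref{thm:known} and Proposition \ref{prop:computed}, and so is $\delta([3]\times[3]\times[4])=1/9=36/324$. Let $P$ be any other product of chains. We show that $\delta(P)>|P|/324$.

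If $P=[2]^3\times[c]$ with $c\ge3$, then Proposition \ref{prop:computed} and Corollary \ref{cor:monotone} give $\delta(P)\ge\frac27\cdot\frac{c+5}8>\frac{8c}{324}$. Otherwise, we write $P=X\times Y\times Z$ in one of three ways.
\begin{itemize}
\item[(i)] If at most one $a_i$ equals $2$, there are at least three longer factors. Let $X$ and $Y$ be the two shortest of these, with $|X|\le|Y|$.
\item[(ii)] If two or three of the $a_i$ equal $2$, there are at least two longer factors. Let $X=[2]^2$, and let $Y$ be the shortest of the longer factors.
\item[(iii)] If at least four of the $a_i$ equal $2$, let $X=Y=[2]^2$.
\end{itemize}
Let $X,Y,Z$ have $a,b,c$ ranks. If $c\ge5$, then $3\le a\le b\le c$, and we are done by Corollary \ref{cor:weighted} and Lemma \ref{lem:numbers}.

Suppose $c\le4$. In case (iii), $n\ge5$ and $|P|\le128$, so $\delta(P)\ge\delta([2]^5)=5$ suffices. In cases (i) and (ii) with $n\ge4$, the poset $Z$ is $[3]$, $[4]$, or $[2]\times[3]$, and it has a factor at least as long as $Y$. It follows that $|P|\le72$, so $\delta(P)\ge\delta([2]^3\times[3])=2/7$ suffices.

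Only $[3]\times[4]\times[4]$ and $[4]^3$ remain. Proposition \ref{prop:pair}(a) with $k=1$ and $c=4$ gives two orbits for $[3]\times[3]\times[4]$, of sizes dividing $9$, whose averages differ by at least $2/9$. One of them has $|\dev|\ge1/9$. Lemma \ref{lem:inflate}, applied in the second coordinate, gives an orbit for $[3]\times[4]\times[4]$ of size dividing $10$ with $|\dev|\ge11/90>1/10$. Its deviation is a multiple of $1/10$, since the global average $24$ is an integer. Therefore
\[
\delta([4]^3)\ge\delta([3]\times[4]\times[4])\ge\frac15>\frac{64}{324}.\qedhere
\]
\end{proof}

\section{Products of many chains}

Theorem \ref{thm:gap} identifies the smallest nonzero value of $\delta(P)/|P|$. We now turn to the other extreme. In a product of many chains, most elements have nearly average rank, so it is enough to find an orbit that always covers the center of a box.

\begin{theorem}\label{thm:many}
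There is an absolute constant $C$ with the following property. Let $P=[a_1]\times\dots\times[a_n]$ with all $a_i\ge2$, and put $M=\max_i(a_i-1)$ and $A=\sum_i(a_i-1)$. Then there is a rowmotion orbit all of whose order ideals have at least $(1-CM/A)|P|$ elements. In particular, $\delta([a]^n)/a^n\ge\frac12-\frac Cn$ for all $a\ge2$.
\end{theorem}
\begin{proof}
Consider $\lambda_{\pi,U}$ with $\pi=[k]^3$ and $U=3\ZZ$, which gives an orbit for $[g]\times[g]\times[5k+2]$. Let $j=\lfloor k/12\rfloor$. The box $p=(k+1+j,k+1+j)$ has rank $g+2j$, and it is in stream $k-j$ by \eqref{eq:etabounds}. It has height $3k-5j$ when $s-t=4k+3+7j$. For all such $(t,s)$,
\[
\theta_{k-j}(t,s)=k-j+\frac{3k+3+9j}3=\rho(p).
\]
Hence $w=(k+1+j,\,k+1+j,\,3k-5j)$ lies in every order ideal of the orbit. By Lemma \ref{lem:inflate}(c), every larger box also has an orbit whose order ideals all contain $w$.

By enlarging $C$, we may assume $M/A$ is small. Group the factors of $P$ greedily into $X,Y,Z$ with $a=2A/9+O(M)$, $b=2A/9+O(M)$, and $c=5A/9+O(M)$ ranks. Take the largest $k$ with $a,b\ge2k+1$ and $c\ge5k+2$, so $k=A/9+O(M)$. Pull the orbit just found for $[a]\times[b]\times[c]$ back to $P$ by Lemma \ref{lem:pullback}. Each of its order ideals contains all elements whose three ranks are bounded by the coordinates of $w$.

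For a uniformly random element of $P$, each of the three ranks has variance at most $\sum_i(a_i^2-1)/12=O(MA)$. Its mean is less than the corresponding coordinate of $w$ by at least $k/12-O(M)$. By Chebyshev's inequality, the probability that some rank exceeds the corresponding coordinate is $O(M/A)$.
\end{proof}

\begin{corollary}
As $P$ ranges over all products of chains, the nonzero values of $\delta(P)/|P|$ have minimum $1/324$ and supremum $1/2$.
\end{corollary}

We have not found the exact defect of a large box. In particular, we do not know whether $\delta([a]^3)/a^3$ converges as $a\to\infty$.

\begin{thebibliography}{99}

\bibitem{BBCS} E.~Banaian, E.~Barnard, S.~Chepuri, and J.~Striker. Orthomesy and promotion on self-dual posets. arXiv:2508.19440, 2025.

\bibitem{BPS2016} J.~Bloom, O.~Pechenik, and D.~Saracino. Proofs and generalizations of a homomesy conjecture of Propp and Roby. \emph{Discrete Math.}, 339:194--206, 2016.

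\bibitem{DPS2017} K.~Dilks, O.~Pechenik, and J.~Striker. Resonance in orbits of plane partitions and increasing tableaux. \emph{J. Combin. Theory Ser. A}, 148:244--274, 2017.

\bibitem{DSV2019} K.~Dilks, J.~Striker, and C.~Vorland. Rowmotion and increasing labeling promotion. \emph{J. Combin. Theory Ser. A}, 164:72--108, 2019.

\bibitem{EP2021} D.~Einstein and J.~Propp. Combinatorial, piecewise-linear, and birational homomesy for products of two chains. \emph{Algebr. Comb.}, 4:201--224, 2021.

\bibitem{GS2026} C.~Gibson and J.~Striker. Order-two orbits and orthomesy on alternating sign matrices and totally symmetric self-complementary plane partitions. arXiv:2612.19942, 2026.

\bibitem{MP2018} H.~Mandel and O.~Pechenik. Orbits of plane partitions of exceptional Lie type. \emph{European J. Combin.}, 74:90--109, 2018.

\bibitem{Pechenik2014} O.~Pechenik. Cyclic sieving of increasing tableaux and small Schr\"oder paths. \emph{J. Combin. Theory Ser. A}, 125:357--378, 2014.

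\bibitem{Pechenik2017} O.~Pechenik. Promotion of increasing tableaux: frames and homomesies. \emph{Electron. J. Combin.}, 24(3), 2017. arXiv:1702.01358.

\bibitem{PPR2009} T.~K. Petersen, P.~Pylyavskyy, and B.~Rhoades. Promotion and cyclic sieving via webs. \emph{J. Algebraic Combin.}, 30:19--41, 2009.

\bibitem{PR2015} J.~Propp and T.~Roby. Homomesy in products of two chains. \emph{Electron. J. Combin.}, 22(3), 2015. arXiv:1310.5201.

\bibitem{RW2015} D.~B. Rush and K.~Wang. On orbits of order ideals of minuscule posets II: Homomesy. arXiv:1509.08047, 2015.

\bibitem{Stanley1989} R.~P. Stanley. Log-concave and unimodal sequences in algebra, combinatorics, and geometry. \emph{Ann. New York Acad. Sci.}, 576:500--535, 1989.

\bibitem{TY2009} H.~Thomas and A.~Yong. A jeu de taquin theory for increasing tableaux, with applications to $K$-theoretic Schubert calculus. \emph{Algebra Number Theory}, 3:121--148, 2009.

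\bibitem{Vorland} C.~Vorland. Homomesy in products of three chains and multidimensional recombination. \emph{Electron. J. Combin.}, 26(4), 2019. arXiv:1705.02665.

\end{thebibliography}

\end{document}
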